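\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{The buoyancy-drag equation with an arbitrary acceleration:\\
all integrable cases, and algebraic independence of the solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bouquet, Conte, Kelsch and Louvet found one family of accelerations $\gamma(t)$
for which the buoyancy-drag equation has a quadratic invariant, and a larger one
for which it has a point symmetry. We prove, for every positive drag coefficient
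and every analytic $\gamma(t)$, that both families are complete. Outside the
first one there is no Liouvillian first integral, in particular no polynomial
invariant of any degree. Outside the second one there is no algebraic
$\lambda$-symmetry. Outside the first family we also determine all algebraic
relations between solutions: any number of transcendental solutions, even for
different accelerations and drag coefficients, are algebraically independent
together with their first derivatives, unless two of them are proportional.
\end{abstract}

\tableofcontents

\medskip
\noindent Mathematics Subject Classification: 34M15, 12H05, 34C14, 76F25.

\section{Introduction. Integration of the buoyancy-drag equation}

When a light fluid accelerates a heavy one, the Rayleigh--Taylor instability
turns their interface into a mixing zone. A standard model \cite{Dimonte} for
the width $h(t)$ of this zone is the buoyancy-drag equation (BDE)
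\begin{equation}
h_{tt}=\gamma(t)-C\,\frac{h_t^2}{h},\qquad C>0. \label{BDE}
\end{equation}
Here $C$ is the drag coefficient, and the buoyancy coefficient has been absorbed
in the acceleration $\gamma\not\equiv0$.

Bouquet, Conte, Kelsch and Louvet \cite{BCKL} asked for which $C$ and $\gamma$
this equation can be integrated, fully or in part. They obtained the
accelerations which obey
\begin{equation}
\chi\gamma_t+\Big(\frac{\alpha}{2}\chi_t+d_0\Big)\gamma=0,\qquad
\alpha=\frac{3+4C}{1+C}, \label{list}
\end{equation}
for some constant $d_0$ and some polynomial $\chi(t)\neq0$ of degree at most
two. We say that such a $\gamma$ is of \emph{Lie type}, and that it is
\emph{Hamiltonian} if one can take $d_0=0$. These values come from a search for
point symmetries and for invariants quadratic in $h_t$. Our purpose is to remove
these two restrictions, and to describe the solutions of all the remaining
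equations.

All functions of $t$ are meromorphic on a disc, which may be shrunk. Let $k$ be
\emph{any} differential field of such functions which contains $C$, $t$ and
$\gamma$. Since $k$ is arbitrary, the next two notions put no restriction on the
dependence on time.

A first integral is \emph{Liouvillian} if it is obtained from $k(h,h_t)$, with
$t,h,h_t$ as independent variables, by finitely many algebraic extensions,
primitives of closed 1-forms and exponentials of such primitives. This includes
all polynomials in $h_t$ whose coefficients are finite sums of terms $a(t)h^r$.

An \emph{algebraic $\lambda$-symmetry} is a solution $\lambda$, algebraic over
$k(h,h_t)$, of
\begin{equation}
\frac{\dd\lambda}{\dd t}+\lambda^2+2C\frac{h_t}{h}\lambda-C\frac{h_t^2}{h^2}=0,
\label{lambda}
\end{equation}
the derivative being taken along (\ref{BDE}). It is the slope of a field of
directions in the plane $(h,h_t)$ which the flow preserves. This is the datum
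needed to lower the order in the method of Muriel and Romero \cite{MR}. A point,
contact or dynamical symmetry with an algebraic characteristic $\xi\ne0$ gives
$\lambda=\dd\log\xi/\dd t$.

\begin{theorem}
Let $C>0$, and assume that $\gamma$ is not Hamiltonian.
\begin{enumerate}
\item[(a)] If a solution $h$ of (\ref{BDE}) is transcendental over $k$, then $h$
and $h_t$ are algebraically independent over $k$.
\item[(b)] Let $h_1,\dots,h_N$ solve equations (\ref{BDE}) with data
$C_i>0$, $\gamma_i$ in $k$, equal or not, none of them Hamiltonian. If each $h_i$
is transcendental over $k$ and no ratio $h_i/h_j$, $i\neq j$, is constant, then
the $2N$ functions $h_i$, $h_{i,t}$ are algebraically independent over $k$.
\item[(c)] Equation (\ref{BDE}) has an algebraic $\lambda$-symmetry, for some
$k$, if and only if $\gamma$ is of Lie type. This $\lambda$ is then unique.
\item[(d)] Equation (\ref{BDE}) has no nonconstant Liouvillian first integral.
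\end{enumerate}
\end{theorem}

The assumption is sharp, since (a), (b) and (d) fail for every Hamiltonian
$\gamma$. Property (a) is known as strong minimality.

Section \ref{sExisting} reviews earlier work. In section \ref{sFrozen} we expand
the BDE near $h=0$ and show that it does not even have a formal first integral.
From this we deduce (a) in section \ref{sDarboux}, (b) in section
\ref{sRelations}, and (c), (d) in section \ref{sLambda}. Two lemmas are proved
in the appendices.

\section{Existing results}
\label{sExisting}

The function $Q=h^{1+C}$ obeys the generalized Emden--Fowler equation
\begin{equation}
Q_{tt}=(1+C)\,\gamma(t)\,Q^{C/(1+C)}, \label{EF}
\end{equation}
whose exponent takes every value in $(0,1)$. The following is known.

\begin{enumerate}
\item For a Hamiltonian $\gamma$ there is the invariant \cite{BCKL}
\[
\chi\Big(\frac{Q_t^2}{2}-\frac{(1+C)^2}{1+2C}\,\gamma\,h^{1+2C}\Big)
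-\frac{\chi_t}{2}QQ_t+\frac{\chi_{tt}}{4}Q^2 .
\]
Its zero level, divided by $h^{2C}$, is an algebraic equation of first order for
$h$. This is why (a), (b), (d) fail. Quadratic invariants of (\ref{EF}) are also
studied in \cite{SB,Conte,MT}, and general conditions for an invariant of a given
degree are written in \cite{GRA}.

\item For $\gamma$ of Lie type, the BDE reduces to an Abel equation and in
general has one solution proportional to $\chi^2\gamma$ \cite{BCKL}. For a power
law the Abel equation is equivalent to a Lotka--Volterra system, and the
Liouvillian integrability of those systems is classified in \cite{MO}. We claim
no novelty for this special case of (d).

\item Statements like (a) and (b) are known for the first Painlev\'e equation
\cite{Nishioka}, for generic Painlev\'e equations \cite{NP}, and for some
autonomous families \cite{FJMN,DN}. Irreducibility of some equations
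$y''=f(t,y)$ is proved in \cite{CW}. We know of no such result for (\ref{BDE}).
\end{enumerate}

We borrow several ideas. The reduction to an autonomous equation by means of
weights comes from work on the Painlev\'e equations \cite{UW,Nishioka,Casale}.
Puiseux series and invariant area forms are used to study algebraic relations in
\cite{FJMN}. Appendix \ref{aFrozen} is an analogue, for real exponents, of the
rigidity of curves with a 1-form \cite{HI}.

\section{Method of the frozen acceleration}
\label{sFrozen}

\subsection{Normal form}

Put $\rho=\gamma^{-1/\alpha}$ and $h=\rho^{1/(1+C)}x$, and let a prime denote
$\dd/\dd\tau=\rho^2\,\dd/\dd t$. This classical Kummer--Liouville transformation
of (\ref{EF}) gives
\begin{equation}
x''=1-C\frac{x'^2}{x}+wx,\qquad w=-\frac{\rho^3\rho_{tt}}{1+C}. \label{normal}
\end{equation}
If $\chi=\theta\rho^2$, equation (\ref{list}) reads $\theta'=-2d_0/\alpha$. When
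$\theta''=0$ one finds $\chi_{ttt}=-2(1+C)\rho^{-4}(\theta w'+2\theta'w)$.
Therefore $\gamma$ is of Lie type if and only if
\begin{equation}
\theta''=0,\qquad \theta w'+2\theta'w=0 \label{Lie}
\end{equation}
for some $\theta\neq0$, and it is Hamiltonian if and only if $w'=0$.
\emph{From now on $w'\neq0$.}

Let $K$ be a differential closure of the field generated by $k$, $\CC$, $\rho$
and $\rho^{1/(1+C)}$. It is algebraically closed, its constants are $\CC$, and
every linear differential system over $K$ has a full set of solutions in $K$.
We treat $x$ and $v=x'$ as indeterminates over $K$. Equation (\ref{normal})
becomes the derivation
\[
D=D_0+\partial+wx\,\partial_v,\qquad
D_0=v\,\partial_x+\Big(1-C\frac{v^2}{x}\Big)\partial_v ,
\]
where $\partial$ differentiates the coefficients. The part $D_0$ is the BDE with
a frozen, i.e.\ constant, acceleration. We set
\[
n=2C+1>1,\quad E=\frac{x^{n-1}v^2}{2}-\frac{x^n}{n},\quad
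U=\frac{x^{n+1}}{n+1},\quad \HH=E-wU .
\]
Then $D_0E=0$ and $D\HH=-w'U$. Moreover $D$ preserves the area form
$\Omega=x^{2C}\dd x\wedge\dd v$. Except in section \ref{sLiouvillian}, the
differential $\dd$ acts on $x,v$ only.

Give $x$ the weight $2$ and $v$ the weight $1$. The three terms of $D$ change
the weight by $-1$, $0$, $1$, and $E$ has weight $2n$. Put
$\varepsilon=x^{1/2}$, $s=v/\varepsilon$ and $A=1-ns^2/2$, so that
$E=-\varepsilon^{2n}A/n$. Let $\cA$ be the algebraic closure of $K(s)$. Let $\cF$
be the field of formal series
\[
F=\sum_{\nu\in\mathbb{R}}f_\nu\,\varepsilon^\nu,\qquad f_\nu\in\cA,
\]
with finitely many terms below any given weight $\nu$. The \emph{leading term}
of $F$ is the one of lowest weight, and this weight is denoted $\wt F$. The
Puiseux series form an algebraically closed subfield $\cP$ of $\cF$, which
therefore contains the algebraic closure of $K(x,v)$. The derivation $D$ acts
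termwise on $\cF$, with
\begin{equation}
D_0(f\varepsilon^\nu)=\Big(Af_s+\frac{\nu}{2}sf\Big)\varepsilon^{\nu-1}.
\label{D0}
\end{equation}

\subsection{Absence of formal first integrals}

The value $C=1$ is resonant. We put $\ell=1$ if $C\neq1$, and $\ell=2$ if $C=1$.

\begin{lemma}\label{lD0}
The homogeneous elements of $\ker D_0$ are the $aE^r$, with $a\in K$,
$r\in\mathbb{Q}$. If a homogeneous element $aE^{r_1}+b\,x^\ell E^{r_2}$, with
$a,b\in K$ and $r_1,r_2\in\mathbb{Q}$, belongs to $D_0\cF$, then $a=b=0$. In
particular $\ker D_0\cap D_0\cF=0$.
\end{lemma}

\begin{proof}
Expression (\ref{D0}) vanishes only for the multiples of $A^{\nu/2n}$, which is
algebraic only when $\nu/2n$ is rational. This is the first claim.

Let $j\geq0$ be an integer and suppose $x^j\in D_0\cF$. Then $Af_s+\nu sf/2=1$,
with $\nu=2j+1$, has a solution in $\cA$. The mean of its conjugates is a
rational solution $f$. It has no pole where $A\ne0$. A pole of order $i$ at a
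root $s_0$ of $A$ would survive with the factor $s_0(ni+\nu/2)\neq0$. So $f$ is
a polynomial. Its odd part is again a solution, and the term of highest degree
shows that this part has degree $\nu/n$. Hence $(2j+1)/n$ is an odd integer.
This is false for $j=0$ and for $j=\ell$, which settles the case $ab=0$.

If $ab\neq0$, then $r_1-r_2=\ell/n$. After division by $E^{r_2}$ we get the same
equation, for $j=\ell$, with a right-hand side $b+a_1A^{\ell/n}$, $a_1\in K$.
Since $\ell/n$ is not an integer, the conjugates of $A^{\ell/n}$ have mean zero.
So $x^\ell\in D_0\cF$, which was just excluded.
\end{proof}

Call a series \emph{obstructed} if its leading term is $b\,x^\ell E^r$ modulo
$D_0\cF$, with $b\in K\setminus\{0\}$ and $r\in\mathbb{Q}$.

\begin{lemma}\label{lI}
There is $I\in\cF$, with leading term $E$, such that $DI$ is obstructed.
\end{lemma}

\begin{proof}
For $C\neq1$, the identity
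\[
D_0(x^{n+1}v)=\frac{2n+3}{n}\,x^{n+1}+(n+3)\,xE
\]
shows that $U$ is obstructed, and we take $I=\HH$. The case $C=1$ is treated in
Appendix \ref{aResonant}.
\end{proof}

Call \emph{slow} an element $S=\sum a_rI^r$ of $\cF$, with $a_r\in K$,
$r\in\mathbb{Q}$. Then $DS=S'+S_I\,DI$, where $S'=\sum a_r'I^r$ and
$S_I=\sum ra_rI^{r-1}$ are slow. Call $G$ \emph{fast} if $G=0$ or if its leading
term is not in $\ker D_0$.

Every $F\in\cF$ is a sum $S+G$ of a slow and a fast series, both of weight at
least $\wt F$. Indeed, subtract $aI^r$ as long as the leading term has the form
$aE^r$. Only finitely many weights below a given bound can occur, so the process
stops or converges.

\begin{lemma}\label{lThree}
If $DG+S+T=0$ with $G$ fast, $S$ slow, and $T$ zero or obstructed, then
$G=S=T=0$.
\end{lemma}

\begin{proof}
Otherwise, consider the lowest weight present in $DG$, $S$, $T$. By Lemma
\ref{lD0}, neither $S$ nor $T$ has a term of that weight. So the leading term of
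$DG$ is not cancelled, which is absurd. Note that $DG\ne0$ when $G\ne0$, since
$G$ is fast.
\end{proof}

\begin{proposition}\label{pKey}
If $F\in\cF$ and $DF=0$, then $F\in\CC$. A closed 1-form with coefficients in
$\cF$, of weight greater than $1$ and invariant under $D$, is zero.
\end{proposition}

\begin{proof}
Write $F=S+G$. Then $DG+S'+S_I\,DI=0$, and Lemma \ref{lThree} gives
$G=S'=S_I=0$.

By Euler's formula for homogeneous forms, the closed form is $\dd F$ with
$\wt F>1$. Its invariance means $\dd(DF)=0$, so $DF\in K$. As $\wt DF>0$, we get
$DF=0$, and then $F=0$.
\end{proof}

\section{Method of Darboux polynomials}
\label{sDarboux}

Let $R=K[x,x^{-1},v]$. For later use, we extend $D$ to the variations $\xi,\eta$
of $x,v$ by
\begin{equation}
D\xi=\eta,\qquad D\eta=\Big(C\frac{v^2}{x^2}+w\Big)\xi-2C\frac{v}{x}\,\eta ,
\label{var}
\end{equation}
and we give $\xi,\eta$ the weights $2,1$.

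\begin{lemma}\label{lCofactor}
If $D\Pi=\Lambda\Pi$ with $0\ne\Pi\in R[\xi,\eta]$ and $\Lambda\in R$, then
$\Lambda=c\,v/x+g'/g$ for some $c,g\in K$. If moreover $\Pi\in R$, then $\Pi$ is
a unit of $R$.
\end{lemma}

\begin{proof}
The derivation $D$ does not raise the total degree in $x,v,\xi,\eta$, and it
lowers the weight by at most one. So every monomial $x^iv^j$ of $\Lambda$ obeys
$i+j\leq0$, $2i+j\geq-1$ and $j\geq0$. Only $1$ and $v/x$ remain, and every
element of $K$ is a logarithmic derivative.

The leading term $\Pi_0$ of $\Pi$ obeys $D_0\Pi_0=c(v/x)\Pi_0$. Suppose
$\Pi\in R$, and let $x^iv^j$ be the monomial of $\Pi_0$ of highest degree in $v$.
The terms in $v^{j+1}$ give $c=i-Cj$, a real number. Then $x^{-c}\Pi/g$ is a
first integral in $\cF$. It is constant by Proposition \ref{pKey}, so $\Pi$ is a
monomial in $x$.
\end{proof}

\begin{proof}[Proof of (a)]
If $k(h,h_t)$ had transcendence degree one over $k$, the relations between
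$h^{\pm1}$ and $h_t$ would form a nonzero proper principal ideal, stable under
derivation. In the variables $x,v$, its generator would be a nonunit $\Pi\in R$
dividing $D\Pi$. This contradicts Lemma \ref{lCofactor}.
\end{proof}

Let $k_0=\mathbb{Q}(C,t,\gamma,\gamma_t,\dots)$. We say that a function has a
\emph{closed form} if it can be reached from $\CC k_0$ by solving, finitely many
times, algebraic equations, linear differential equations of any order, and
algebraic differential equations of first order. Quadratures, hypergeometric
functions and all solutions of Abel equations are thus allowed.

\begin{corollary}\label{cClosed}
If $\gamma$ is not Hamiltonian, every closed form solution of the BDE is
algebraic over $k_0$, so there are at most countably many. If moreover $\gamma$
is of Lie type, there is at most one, and it is a constant multiple of
$\chi^2\gamma$.
\end{corollary}

\begin{proof}
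Let $M\subset M_1$ be one step, and let $h$ be a solution algebraic over $M_1$.
If the step has transcendence degree at most one, $h$ is algebraic over $M$ by
(a).

The same holds for a Picard--Vessiot step. We may assume its group connected,
hence generated by connected subgroups of dimension one. By (a), $h$ is algebraic
over the fixed field of each such subgroup. The coefficients of its minimal
polynomial over $M_1$ have therefore finite orbits under each subgroup. So they
are fixed, and they lie in $M$.

Thus $h$ is algebraic over $\CC k_0$. Removing one at a time the finitely many
constants involved, again by (a), we see that it is algebraic over the countable
field $k_0$.

For $\gamma$ of Lie type, the symmetry group \cite{BCKL} acts by homographies of
$t$ and multiplies $h$ by powers of linear functions. It therefore maps a solution
algebraic over $k_0$ to closed form solutions. A countable orbit is a point, so
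$h$ is invariant. This means $h=c\chi^2\gamma$, and (\ref{BDE}) determines $c$.
\end{proof}

\section{Algebraic relations between solutions}
\label{sRelations}

\begin{proposition}\label{pRigid}
Let $X\notin K$ be algebraic over $K(x,v)$ and obey
\begin{equation}
D^2X=1-\tilde C\,\frac{(DX)^2}{X}+a\,DX+bX,\qquad a,b\in K,\quad \tilde C>0.
\label{second}
\end{equation}
Then $\tilde C=C$ and $X=x$.
\end{proposition}

\begin{proof}
We view $X$ as an element of $\cP$.

\emph{Step 1: $X$ has weight $2$.} The functions $p=1/X$ and $q=DX/X$ obey
\begin{equation}
Dp=-pq,\qquad Dq=p-(1+\tilde C)q^2+aq+b. \label{pq}
\end{equation}
Since $\wt q\geq-1$, we have $\wt p\geq-2$. Suppose $\wt p>-2$. Then $\wt q>-1$,
because a term $q_0$ of weight $-1$ would obey $D_0(1/q_0)=1+\tilde C$, against
Lemma \ref{lD0}. So $\mu=-\min(\wt q,\frac12\wt p)$ is less than $1$.

Suppose $\mu>0$. Let $p_0,q_0$ be the terms of $p,q$ of weights $-2\mu,-\mu$;
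they are not both zero. The lowest weights in (\ref{pq}) give
$D_0p_0=D_0q_0=0$. The weight $-3\mu$ of the first equation and the weight
$-2\mu$ of the second show that $p_0q_0$ and $p_0-(1+\tilde C)q_0^2$ belong to
$D_0\cF$. Both vanish by Lemma \ref{lD0}, so $p_0=q_0=0$, a contradiction.

Hence $Y=(p,q)$ has no term of negative weight. By Lemma \ref{lD0}, the weights
$-1$ and $0$ of (\ref{pq}) show that its term $Y_0$ of weight zero lies in $K^2$
and solves (\ref{pq}). Along $Y_0$, this polynomial system has a pair
$\Phi\in K[[Z_1,Z_2]]^2$ of formal first integrals, where $Z=Y-Y_0$, with no
constant term and an invertible linear part. Indeed, each degree of $\Phi$ is
found by solving a linear differential system over $K$. The components of
$\Phi(Y-Y_0)$ are first integrals of positive weight in $\cF$, so they vanish by
Proposition \ref{pKey}. Thus $Y=Y_0$ and $X\in K$, a contradiction.

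\emph{Step 2: the leading term.} By Step 1, the leading term of $X$ solves the
frozen equation with drag $\tilde C$. Lemma \ref{lBeta} of Appendix
\ref{aFrozen} shows that $\tilde C=C$ and that this term is $x$. The leading term
of $V=DX$ is then $v$.

\emph{Step 3: $X$ is rational.} By Taylor's formula, the substitution
$(x,v)\mapsto(X,V)$ defines a $K$-automorphism $\varphi_X$ of $\cP$, and
$\varphi_X-\mathrm{id}$ raises all weights by at least some fixed positive
amount. We have $D\varphi_X=\varphi_X\tilde D$, where $\tilde D$ is the
derivation attached to (\ref{second}).

A conjugate $X_1$ of $X$ over $K(x,v)$ also solves (\ref{second}), so the same
holds for it. Then $\varphi=\varphi_X\varphi_{X_1}^{-1}$ commutes with $D$. The
series $\mathcal{N}=\log\varphi$ converges. It is a vector field in $x,v$ which
raises weights and commutes with $D$. Its divergence with respect to $\Omega$ is
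a first integral of positive weight, hence zero. So the contraction of $\Omega$
with $\mathcal{N}$ is a closed invariant 1-form, of weight greater than $1$. By
Proposition \ref{pKey}, $\mathcal{N}=0$. Therefore $X_1=X$, and $X\in K(x,v)$.

\emph{Step 4: $X$ is a unit of $R$.} Let $\pi$ be a prime of $R$, and $j$ the
order of $X$ along $\pi$. By Lemma \ref{lCofactor}, $\pi$ does not divide $D\pi$.
If $j<0$, the terms of order $j-2$ in (\ref{second}) give $j(j-1)+Cj^2=0$, which
is impossible. So $X$, $V$ and the Jacobian $J=\partial(X,V)/\partial(x,v)$ lie
in $R$, and $J$ has leading term $1$. Comparing the divergences of the two flows
gives
\[
\frac{DJ}{J}+2C\,\frac{DX}{X}=a+2C\,\frac{v}{x}.
\]
The right-hand side has no pole along $\pi$, so
$\operatorname{ord}_\pi J+2Cj=0$. Both terms are nonnegative, hence $j=0$. Thus
$X$ is a unit of $R$ with leading term $x$, that is $X=x$.
\end{proof}

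\begin{proof}[Proof of (b)]
Take a counterexample with $N$ minimal. By (a), $N\geq2$. Adjoin
$h_3,\dots,h_N$ and their derivatives to $k$. By minimality $h_1$ and $h_2$
remain transcendental, so we may assume $N=2$. By (a), applied over
$k(h_1,h_{1,t})$, the function $h_2$ is algebraic over this field.

Pass to the normal form of the first equation. Then $h_2$ becomes an element
algebraic over $K(x,v)$ and not in $K$, and $X=h_2/(\rho^4\gamma_2)$ obeys an
equation (\ref{second}) with $\tilde C=C_2$. Proposition \ref{pRigid} gives
$C_2=C_1$ and $h_2=rh_1$ with $r\in K$. When this is inserted in the second BDE,
the coefficient of $h_{1,t}$ gives $2(1+C_1)r_t=0$. So $h_2/h_1$ is constant, a
contradiction.
\end{proof}

\emph{Remark.} The same proof applies when the second equation is written in
another time $T(t)$, since this only changes the coefficients of (\ref{second}).
With $h_2=rh_1$ and $u=r^{1+C}$, the coefficients of $h_{1,t}$ and $h_1$ give
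$T_{tt}/T_t=2u_t/u$ and $(1/u)_{tt}=0$, so $T$ is a homography. Up to
translations and scalings, the form invariance found in \cite{BCKL} is therefore
the only algebraic B\"acklund transformation with $T=T(t)$ from a non-Hamiltonian
BDE to another BDE.

\section{Method of $\lambda$-symmetries}
\label{sLambda}

\subsection{Proof of (c)}

For $\gamma$ of Lie type, the point symmetry provides a solution of
(\ref{lambda}). Conversely, consider an invariant direction, algebraic of degree
$m$ over $K(x,v)$. Its conjugates are the zeros of a binary form
$\Pi\in R[\xi,\eta]$ of degree $m$, with coprime coefficients and no multiple
factor. Invariance means $D\Pi=\Lambda\Pi$, and $\Lambda\in R$ by Gauss's lemma.
Thus $\Lambda=cv/x+g'/g$ by Lemma \ref{lCofactor}.

\emph{The leading term.} The linear factors of the leading term $\Pi_0$ define
directions invariant under $D_0$. The only such direction is that of $D_0$.
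Indeed, any other is spanned by a field $Y=2x\partial_x+v\partial_v+\psi D_0$.
Since $[D_0,Y]=(1+D_0\psi)D_0$, its invariance requires $D_0\psi=-1$, against
Lemma \ref{lD0}. Now
\[
\delta E:=E_x\xi+E_v\eta=x^{2C}\big[(Cv^2/x-1)\xi+v\eta\big],
\]
and the bracket has coprime coefficients. Hence $\Pi_0=r\,(x^{-2C}\delta E)^m$,
with $r\in R$ homogeneous and $D_0r=(c+2Cm)(v/x)r$. If $x^iv^j$ is the monomial
of $r$ of highest degree in $v$, then $c+2Cm=i-Cj$. So $c$ is real, and
$\omega=x^{-c}\Pi/g$ has coefficients in $\cF$. It obeys
\[
D\omega=0,\qquad \wt\omega=nj+2nm\geq2nm .
\]

\emph{The degree is one.} Suppose $m\geq2$, and let $\Delta\neq0$ be the
discriminant of $\omega$. The system (\ref{var}) has trace $-2Cv/x$, so
$x^{-2Cm(m-1)}\Delta$ is a first integral. The coefficient of $\xi^i\eta^{m-i}$
in $\omega$ has weight at least $2nm-m-i$. The discriminant is homogeneous of
degree $2m-2$ and isobaric of index $m(m-1)$. The weight of this first integral
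is therefore at least
\[
(2m-2)(2nm-m)-m(m-1)-4Cm(m-1)=m(m-1)(2n-1)>0 .
\]
This contradicts Proposition \ref{pKey}.

So $m=1$, and $\omega$ is an invariant 1-form of weight at least $2n$. By
Proposition \ref{pKey}, the ratio $\dd\omega/\Omega$ is a constant, and it is not
zero. We scale $\omega$ so that $\dd\omega=\dd\vartheta$, where
$\vartheta=x^{2C}v\,\dd x$. Two such forms differ by a closed invariant form,
which vanishes by Proposition \ref{pKey}. This proves the uniqueness of
$\lambda$.

\emph{The acceleration is of Lie type.} The Lie derivative of $\vartheta$ along
$D$ is $\dd\mathcal{L}$, where $\mathcal{L}=x^{2C}v^2-\HH$ is the Lagrangian. By
Euler's formula $\vartheta-\omega=\dd G_*$ with $\wt G_*\geq2n$. Then
$DG_*-\mathcal{L}$ lies in $K$ and has positive weight, so $DG_*=\mathcal{L}$. A
direct computation gives the virial identity
\[
(2n+1)\mathcal{L}=2D(x^nv)-\HH-2wU .
\]
Hence $F=2x^nv-(2n+1)G_*$ obeys $DF=\HH+2wU$. By Lemma \ref{lD0}, the weights
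$2n-1$ and $2n$ of this equation show that the term of weight $2n$ of $F$ is
$\theta E$, with $\theta\in K$ and $\theta'=1$. Then $G=F-\theta\HH$ obeys
\begin{equation}
DG=WU,\qquad W=\theta w'+2\theta'w,\qquad \wt G>2n. \label{GW}
\end{equation}
By (\ref{Lie}), it remains to exclude $W\neq0$.

If $C\neq1$, write $G=S+G_1$ with $S$ slow and $G_1$ fast. Since $\wt S_I>0$,
the series $T=S_I\,D\HH-WU$ has leading term $-WU$, so it is obstructed. But
$DG_1+S'+T=0$, which contradicts Lemma \ref{lThree}.

If $C=1$, then $c$ is an integer, so $G\in R=K[x,x^{-1},P]$ with $P=xv$. The
operator $xD$ is given by (\ref{xD}) below. A lowest negative power of $x$ in $G$
would produce a term of $P\partial_xG$ which nothing cancels. So $G$ is a
polynomial in $x,P$, and (\ref{GW}) contradicts Lemma \ref{lResonant}. \qed

\subsection{Proof of (d)}
\label{sLiouvillian}

Here forms are taken in all three variables, time included. Suppose that there
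is a nonconstant Liouvillian first integral. Then there are 1-forms $\omega\neq0$
and $\varpi$, algebraic over $k(h,h_t)$, such that
\begin{equation}
\omega(D)=0,\qquad \dd\omega=\varpi\wedge\omega,\qquad \dd\varpi=0.
\label{Singer}
\end{equation}
This extension of Singer's theorem \cite{Singer} is proved in
\cite[Theorem 3]{ACPW} over a field of rational functions. Since our base field
is larger, we recall the argument.

At the top of the Liouvillian tower, take for $\omega$ the differential of the
integral, and $\varpi=0$. Suppose (\ref{Singer}) solved over the algebraic
closure of $M(y)$, where $M$ is algebraically closed, $y$ is transcendental, and
$\dd y$ or $\dd y/y$ is a form over $M$. Expand in decreasing fractional powers
of $y$. Replacing $(\omega,\varpi)$ by $(y^{-r}\omega,\varpi-r\,\dd y/y)$, we may
assume that $\omega$ starts with a term $\omega_0$ of exponent zero. If $\varpi$
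has no positive power, the terms of exponent zero solve (\ref{Singer}) over $M$.
Otherwise $\varpi$ starts with $y^r\varpi_0$, $r>0$. Then
$\varpi_0\wedge\omega_0=0$, and $\dd\varpi_0$ is $0$ or
$-r(\dd y/y)\wedge\varpi_0$. So $\varpi_0$ can serve as $\omega$ over $M$. This
descends the tower.

By (\ref{Singer}), the Lie derivative of $\omega$ along $D$ is
$\varpi(D)\omega$. So $\omega$ defines an algebraic $\lambda$-symmetry.
Multiplying $\omega$ by a function only adds a logarithmic differential to
$\varpi$. By the proof of (c), we may therefore assume that $\omega$ is invariant
and $\dd\omega\neq0$, with $\varpi$ algebraic over $K(x,v)$. Then $\varpi\neq0$
and $\varpi(D)=0$. Being closed, $\varpi$ also defines an algebraic
$\lambda$-symmetry. By uniqueness $\varpi\wedge\omega=0$, so $\dd\omega=0$, a
contradiction. \qed

\section{Conclusion. Physical interpretation}

For every positive drag coefficient, the accelerations fall into three classes.
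\begin{enumerate}
\item If $\gamma^{-2/\alpha}$ is a polynomial of degree at most two, the BDE has
a quadratic invariant.
\item For the other accelerations of Lie type there is no Liouvillian first
integral, and the reduction to an Abel equation comes from the only algebraic
$\lambda$-symmetry. The particular solutions given in \cite{BCKL} for the power
law, the product of two powers and the exponential are then the only closed form
solutions.
\item For all other accelerations there is neither a Liouvillian first integral
nor an algebraic $\lambda$-symmetry.
\end{enumerate}

In the last two classes, no closed form solution contains a free constant which
could be fitted to the initial width or velocity of the mixing zone. By (b), there
is also no algebraic superposition rule giving the general mixing history from
finitely many known ones, even if these were obtained with other non-Hamiltonian
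accelerations. The obstruction already appears for a thin zone, which evolves much
faster than $\gamma$: the frozen energy $E$ cannot be corrected to all orders into
an invariant with algebraic coefficients.

These results concern exact integration only. The large time r\'egimes discussed
in \cite{BCKL} remain accessible to asymptotic methods, see \cite{KMM} for
regularly varying coefficients in (\ref{EF}).

\appendix

\section{Frozen equation}
\label{aFrozen}

\begin{lemma}\label{lBeta}
Let $X\in\cF$ be homogeneous of weight $2$, with
$D_0^2X=1-\tilde C(D_0X)^2/X$ and $\tilde C>0$. Then $\tilde C=C$ and $X=x$.
\end{lemma}

\begin{proof}
Write $X=(\varepsilon u)^2$ with $u\in\cA$, and put
$\tilde s=2D_0(\varepsilon u)$. A tilde denotes a quantity built from
$\tilde C,\tilde s$ instead of $C,s$. The equation becomes
\begin{equation}
\tilde s=su+2Au_s,\qquad uA\,\tilde s_s=\tilde A. \label{us}
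\end{equation}
If $\tilde s$ were in $K$, we would have $\tilde A=0$, hence $\tilde s\neq0$ and
$D_0(2\varepsilon u/\tilde s)=1$, against Lemma \ref{lD0}. So $\tilde s\notin K$.

It is enough to prove $u_s=0$. Indeed, the equation then reads
$u^2(1-Cs^2)=1-\tilde Cu^2s^2$, which gives $u^2=1$ and $\tilde C=C$.

The system (\ref{us}) does not involve the derivation of $K$. We embed in $\CC$,
over $\mathbb{Q}(C,\tilde C)$, a finitely generated field of definition of $u$.
Then $s,\tilde s,u$ are meromorphic functions on a compact Riemann surface
$\Sigma$. Put $\beta=1/(2n)\in(0,\frac12)$ and
\[
\sigma=\int_0^sA^{-1-\beta}\dd s,\qquad \Theta=\int_0^sA^{-1+\beta}\dd s .
\]
By (\ref{us}), $2\,\dd u/u=\tilde s\,\dd\tilde s/\tilde A-s\,\dd s/A$. Hence, for
some constant $c\neq0$,
\begin{equation}
cu=A^{\beta}\tilde A^{-\tilde\beta},\qquad \dd\tilde\sigma=c\,\dd\sigma .
\label{flat}
\end{equation}

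Let $\pm s_0$ be the roots of $A$, with $s_0>0$. Near $\pm s_0$, the functions
$\sigma\mp\sigma_+$ and $\Theta\mp\Theta_+$ are holomorphic functions multiplied
by $(s\mp s_0)^{-\beta}$ and $(s\mp s_0)^{\beta}$ respectively, where
\[
\sigma_+=\tfrac12s_0\,\mathrm{B}(\tfrac12,-\beta),\qquad
\Theta_+=\tfrac12s_0\,\mathrm{B}(\tfrac12,\beta).
\]
These values of the Beta function are real and nonzero. Put
$b=\sigma_+/\Theta_+$ and
\[
\Psi=b\,\Theta-\bar\sigma=b(\Theta\mp\Theta_+)-\overline{(\sigma\mp\sigma_+)} .
\]
A turn around either root multiplies both $\Psi$ and $\dd\bar\sigma$ by
$e^{2\pi i\beta}$. So every loop multiplies them by one and the same factor of
modulus one.

On $\Sigma$ minus a finite set, consider $\tilde\Psi-\bar c\,\Psi$. By
(\ref{flat}), its two terms have the same multipliers, so its modulus is single
valued. Also by (\ref{flat}), it locally equals
$\tilde b\tilde\Theta-\bar cb\,\Theta$ plus a constant. It is therefore
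holomorphic. It is also bounded, because each branch of $\Theta$ has finite
limits at $\pm s_0$ and at infinity, and likewise for $\tilde\Theta$. Its modulus
extends to a subharmonic function on the compact surface $\Sigma$, hence is
constant. So $\tilde b\,\dd\tilde\Theta=\bar cb\,\dd\Theta$. Dividing by
$\dd\tilde\sigma=c\,\dd\sigma$, we find that
$\tilde A^{2\tilde\beta}/A^{2\beta}$ is constant. By (\ref{flat}), so is $u$.
\end{proof}

\section{Resonant drag $C=1$}
\label{aResonant}

Let $C=1$ and $P=xv$, of weight $3$. Then $E=P^2/2-x^3/3$, $U=x^4/4$, and
\begin{equation}
xD=L+x\,\partial+wx^3\partial_P,\qquad L=xD_0=P\,\partial_x+x^2\partial_P .
\label{xD}
\end{equation}
By Lemma \ref{lD0}, the kernel of $L$ in $K[x,P]$ is $K[E]$.

\begin{lemma}\label{lResonant}
Let $\theta\in K$, with $\theta''=0$ and $W=\theta w'+2\theta'w\neq0$. For every
$G\in K[x,P]$ of weight greater than $6$, the remainder $xDG-Wx^5/4$ has a nonzero
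term of weight at most $18$.
\end{lemma}

\begin{proof}
Otherwise, the terms $G_j$ of weight $j$ of $G$ obey
\[
LG_{j+1}=-x\,\partial G_j-wx^3\partial_PG_{j-1}+\delta_{j,8}\,Wx^5/4,
\qquad j\leq16 .
\]
We find $G_7=G_8=0$ and
\[
G_9=\frac{W}{4}(x^3P-P^3),\qquad G_{10}=\frac{W'}{40}(5x^2P^2-4x^5).
\]
The equation $j=10$ is solvable only if $W''=\frac{10}{3}wW$. With
$\kappa=w''-\frac53w^2$, this reads $\theta\kappa'+4\theta'\kappa=0$. So
$\kappa=\kappa_0\theta^{-4}$ with $\kappa_0\in\CC$. Next, for some $f\in K$,
\[
G_{11}=\frac{wW}{12}x^4P,\qquad G_{12}=480fE^2-\frac{w'W+4wW'}{72}\,x^6 .
\]
The equation $j=12$ is solvable only if
\begin{equation}
8736\,f'=(w'W+4wW')'-6w^2W. \label{fprime}
\end{equation}
The following terms are
\begin{align*}
G_{13}&=f'(68x^5P-60x^2P^3),\\
G_{14}&=a\,x^4P^2+(80wf-14f'')x^7,\\
G_{15}&=b\,(x^3P^3-\tfrac35P^5)+c\,x^6P,\\
G_{16}&=\tfrac{1}{100}b'(30x^2P^4-44x^5P^2+11x^8)-\tfrac18(c'+2wa)x^8,
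\end{align*}
where
\begin{gather*}
a=15f''-120wf,\qquad b=-33f'''+200w'f+396wf',\\
c=14f'''-80w'f-148wf'.
\end{gather*}
A polynomial $r_1x^3P^4+r_2x^6P^2+r_3x^9$ is in the image of $L$ only if
$4r_2=3r_1+28r_3$. For $j=16$ this gives $41b''-150wb-25(c'+2wa)'+200wc=0$, that
is
\begin{multline}
1703f^{(5)}-26936\,wf'''-49322\,w'f''\\
-(40336\,w''-83000\,w^2)f'=10200\,\kappa'f. \label{last}
\end{multline}

Let us show that these conditions are incompatible. Put $e=\theta'\in\CC$,
$y=\theta^2w$, $z=\theta^3w'$ and $\nabla=\theta\partial$. Then
\[
\nabla y=z+2ey=\theta^2W\neq0,\qquad \nabla z=\tfrac53y^2+3ez+\kappa_0 .
\]
We also regard $\nabla$ as a derivation of the polynomial ring $\CC[y,z]$, graded
by $\deg y=2$, $\deg z=3$. Its part $\nabla_1=z\partial_y+\frac53y^2\partial_z$
raises the degree by one, and its other terms do not raise it.

By (\ref{fprime}), $f'=\theta^{-6}B(y,z)$, with $B$ a polynomial of degree at
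most $7$. The left-hand side of (\ref{last}) is then $\theta^{-10}Y(y,z)$, with
$\deg Y\leq11$, and (\ref{last}) reads $\theta^{-5}Y=-40800\,e\kappa_0f$. One
differentiation eliminates $f$ and gives the polynomial relation
\[
Z(y,z):=\nabla Y-5eY+40800\,e\kappa_0B=0 .
\]
The part of degree $12$ of $Z$ is $Z_{12}=\nabla_1Y_{11}$.

The parts $B_7$ and $Y_{11}$ are obtained by setting $\theta=1$,
$e=\kappa_0=0$, $W=w'$ in the formulas above. We evaluate them on the integral
curve $y=\frac{18}{5}\tau^{-2}$, $z=-\frac{36}{5}\tau^{-3}$ of $\nabla_1$:
\[
B_7=-\frac{162}{875}\,\tau^{-7},\qquad Y_{11}=871416\,\tau^{-4}B_7 .
\]
So $Z_{12}$ does not vanish on this curve. In particular $Z$ is not the zero
polynomial.

Since the element $y$ of $K$ is not constant, the relations between $y$ and $z$
over $\CC$ are generated by one nonconstant polynomial $\Gamma$. It divides $Z$
and $\nabla\Gamma$. The quotient $\nabla\Gamma/\Gamma$ has degree at most one, so
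it is a constant. The part of highest degree of $\Gamma$ is therefore a first
integral of $\nabla_1$. On the above curve this part is both constant and a
multiple of $\tau^{-\deg\Gamma}$, so it vanishes. But it divides $Z_{12}$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lI} for $C=1$]
Take $\theta=1$ and $W=w'$. Among the $G\in K[x,P]$ of weight greater than $6$,
including $G=0$, choose one for which the weight $j$ of the remainder is largest.
Then $10\leq j\leq18$. Put $I=\HH+G$, so that the remainder is $xDI$.

The spaces of polynomials of weights $9,10,\dots,18$ have the dimensions
\[
2,\ 2,\ 2,\ 3,\ 2,\ 3,\ 3,\ 3,\ 3,\ 4.
\]
As $\ker L=K[E]$, the map $L$ from weight $j-1$ to weight $j$ is onto, except for
$j=12,14,18$. In these cases its image has codimension one, and by Lemma
\ref{lD0} it has the complements $x^3E$, $xE^2$, $x^3E^2$ respectively.

A leading term in the image of $L$ can be removed by changing $G$. So can a
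multiple of $xE^2$, by adding to $G$ a term $fE^2$ with a suitable $f\in K$.
Since $j$ is maximal, the leading term of $xDI$ is a nonzero multiple of $x^3E$
or $x^3E^2$, modulo the image of $L$. Thus $DI$ is obstructed.
\end{proof}

\end{document}
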